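# Reentrant order in the Langevin equation of the annealed Ising model: a proof in finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genovese, Muñoz and Garrido represented the annealed Ising model by an Itô equation with a fluctuating coupling. They found a reentrant ordered phase in mean field theory and in simulations. We prove this behavior for their full equation on $\mathbb Z^d$, for every $d\ge2$, with forward differences and a small amplitude $\sigma$ of the coupling noise. The stationary state is unique at high and at very low temperature, and two magnetized states coexist in between. The low-temperature transition occurs at a distance $\sigma^{-2+o(1)}$ from the deterministic one. We also show that the two states survive in a magnetic field, because the coupling noise makes the slow dynamics follow a rule of Toom's type.

## I. Introduction

A noise that multiplies the field can change the phase diagram of an extended system [1]. The best known example is the reentrant transition of Van den Broeck, Parrondo and Toral [2]. Later studies found that the effect depends on the Stratonovich interpretation in the standard models [3], though not in models with a field-dependent mobility [4]. This work rests on mean field approximations and simulations. Rigorous results are available for mean field equations, see for example [5].

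A microscopic system with reentrance is the annealed Ising model of Thorpe and Beeman [6], whose couplings fluctuate with a prescribed distribution. Genovese, Muñoz and Garrido [7] described it by replacing the coupling $D$ of the Ginzburg–Landau equation, at each site, by $D+\xi$. They obtained the Itô equation

$$\partial_t\psi=-[a(D+\xi)+b\psi^2]\psi+D\nabla^2\psi+\nabla\cdot(\xi\nabla\psi)+\eta. \tag{1}$$

Here $\xi$ and $\eta$ are white noises of amplitudes $\sigma$ and $1$, and $a$ plays the role of temperature. From a mean field calculation and simulations of a $32\times32$ lattice, they reported three regimes:

i) disorder for positive $a$;

ii) order in a range of negative $a$;

iii) disorder again for very negative $a$.

To our knowledge, this sequence has not been proved in any finite dimension. The stationary measure is unknown, so equilibrium contour methods do not apply. Moreover, the term $\nabla\cdot(\xi\nabla\psi)$ destroys the comparison principle.

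Our proof of order uses Toom's stability theorem [8], whose physical content is coexistence over a whole interval of fields [9]. Toom-like behavior has been obtained in continuous models [10] and with engineered ratchets [11]. Block comparisons with Toom automata were developed for continuous-time spin systems in [12,13]. Our proof of disorder adapts the idea that strong Itô noise makes small moments decay, which is familiar from the parabolic Anderson model [14].

In what follows we establish the three regimes. The new ingredient is that Eq. (1) itself generates a Toom rule on the lattice, although its drift is an isotropic gradient flow.

## II. The equation on the lattice

We make the substitution $D\to D+\xi_x$ in the usual lattice Hamiltonian and add a field $H$:

$$\sum_x\Big\{\frac{D+\xi_x}{2}\Big[a\psi_x^2+\sum_{i=1}^d(\psi_{x+e_i}-\psi_x)^2\Big]+\frac b4\psi_x^4-H\psi_x\Big\}.$$

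The corresponding Langevin equation is Eq. (1) with forward differences:

$$\begin{aligned}d\psi_x={}&[-aD\psi_x-b\psi_x^3+D\Delta\psi_x+H]\,dt+d\tilde W_x\\&+\sigma\Big[-a\psi_x+\sum_i(\psi_{x+e_i}-\psi_x)\Big]dW_x+\sigma\sum_i(\psi_{x-e_i}-\psi_x)\,dW_{x-e_i}.\end{aligned}\tag{2}$$

Here $\Delta$ is the nearest-neighbor Laplacian, and the $W_x,\tilde W_x$ are independent Brownian motions. We write $|x|$ for the $\ell^1$ norm. Configurations are required to satisfy $\sum_x(1+|x|)^{-d-1}\psi_x^2<\infty$.

The construction of the process is standard [15]. One solves Eq. (2) in a box $\Lambda$, with the exterior frozen at a constant. The cubic term is monotone, and all other terms are affine and local. Gronwall's inequality therefore gives convergence, as $\Lambda\uparrow\mathbb Z^d$, to a unique Feller process that does not depend on the constant. For bounded initial data, the cubic term bounds $E\psi_x^2$ uniformly in $\Lambda$, $x$ and $t$. Time averages are thus tight, and their limit points are stationary states.

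**Theorem.** *Fix $d\ge2$ and $b,D,\varepsilon>0$. For all sufficiently small $\sigma>0$, with $L=\log(1/\sigma)$, Eq. (2) on $\mathbb Z^d$ has the following properties.*

*i) If $a>0$, then for every $H$ there is a unique stationary state, and it attracts every initial condition.*

*ii) If*
$$\sigma^{-2/3}L^{60}\le -a\le\sigma^{-2}L^{-60},\qquad |H|\le 0.01\,(|a|D^3/b)^{1/2},$$
*there are two translation-invariant stationary states $\nu_\pm$, whose magnetizations satisfy*
$$\big|\langle\psi_x\rangle_{\nu_\pm}(|a|D/b)^{-1/2}\mp1\big|\le\varepsilon .$$

*iii) If $-a\ge(2+\varepsilon)D/\sigma^2$, the conclusion of i) holds again.*

At $H=0$ a unique state is symmetric, so its magnetization vanishes.

For the proof, put $\tau=|a|Dt$, $\psi=(|a|D/b)^{1/2}u$ and

$$s=-\operatorname{sign}a,\qquad \kappa=\frac1{|a|},\qquad g=\frac{\sigma^2|a|}{D},\qquad \mu=\frac b{D^2},\qquad h=H\Big(\frac{b}{|a|D^3}\Big)^{1/2}.$$

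With rescaled Brownian motions, Eq. (2) becomes

$$\begin{aligned}du_x={}&[su_x-u_x^3+\kappa\Delta u_x+\kappa h]\,d\tau+\kappa\sqrt\mu\,d\tilde W_x\\&+\sqrt g\Big[su_x+\kappa\sum_i(u_{x+e_i}-u_x)\Big]dW_x+\sqrt g\,\kappa\sum_i(u_{x-e_i}-u_x)\,dW_{x-e_i}.\end{aligned}\tag{3}$$

For an Itô process $X$, we write $\mathcal LX$ for its drift and $[X]$ for the rate of its quadratic variation. We apply Itô's formula to $C^1$ functions with locally Lipschitz derivative. Positive constants $C,c$ never depend on $\Lambda$, $\kappa$ or $g$.

## III. The disordered phases

Consider two solutions in $\Lambda$ with the same noise and the same exterior, and let $y$ be their difference. The field and the additive noise cancel. The cubic term contributes a drift $-c_xy_x$ with $c_x\ge0$.

### A. Large $|a|$

We use Eq. (3). Fix $0<\alpha\le1/2$ and $r>0$. For $x\in\Lambda$ define

$$N_x=r+\sum_z\kappa^{|z-x|}y_z^2,\qquad N_x'=N_x-y_x^2 .$$

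For neighboring sites $z,z'$ we have $\kappa^{|z-x|}\,\kappa|y_zy_{z'}|\le\sqrt\kappa\,\big(\kappa^{|z-x|}y_z^2+\kappa^{|z'-x|}y_{z'}^2\big)$. Hence, for small $\kappa$,

$$\mathcal LN_x\le\big[2s+g+C(1+g)\sqrt\kappa\,\big]N_x+2r .$$

The coefficient of $dW_x$ in $dN_x$ is $2\sqrt g\,[sy_x^2+O(\sqrt\kappa N_x)]$. Therefore

$$[N_x]\ge4g\big(N_x^2-2N_xN_x'-C\sqrt\kappa N_x^2\big).$$

Itô's formula and the inequality $N_x^{\alpha-1}N_x'\le (N_x')^\alpha$ give

$$\mathcal LN_x^\alpha\le\alpha\big[2s-g+2\alpha g+C(1+g)\sqrt\kappa\,\big]N_x^\alpha+4\alpha g(N_x')^\alpha+2r^\alpha .$$

Also $(N_x')^\alpha\le r^\alpha+\sum_{z\in\Lambda\setminus\{x\}}\kappa^{\alpha|z-x|}N_z^\alpha$. Assume $\kappa^\alpha\le1/(2e)$. Sum with weights $e^{-|x|}$, take expectations, and let $r\to0$. This shows that $E\sum_xe^{-|x|}N_x^\alpha$ is at most its initial value times $e^{\alpha\gamma\tau}$, where

$$\gamma=2s-g+2\alpha g+C(1+g)\kappa^\alpha .$$

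If $s=1$ and $g\ge2+\varepsilon$, choose $\alpha=\varepsilon/(8+4\varepsilon)$. Then $2-g+2\alpha g\le-2\alpha g$, so $\gamma<0$ for small $\kappa$, uniformly in $g$. If $s=-1$, choose $\alpha=1/4$. Then $\gamma<0$ for every $g$, provided $a\ge A_0(d)$.

In both cases $E|y_x|^{2\alpha}$ decays exponentially, uniformly in $\Lambda$, and hence also on $\mathbb Z^d$. This gives uniqueness and attraction. It proves iii), and it proves i) for $a\ge A_0$.

### B. The range $0<a<A_0$

We use Eq. (2). Put $\nabla_iy_x=y_{x+e_i}-y_x$ and $e_x(y)=ay_x^2+\sum_i(\nabla_iy_x)^2$. By the Cauchy–Schwarz inequality, the Itô correction that $W_x$ contributes to $\sum_zy_z^2$ is at most

$$\sigma^2\Big[\Big(-ay_x+\sum_i\nabla_iy_x\Big)^2+\sum_i(\nabla_iy_x)^2\Big]\le\sigma^2(a+d+1)\,e_x(y).$$

Take weights $\omega_x=(\ell+|x|)^{-d-1}$, whose neighboring values have ratio $1+O(1/\ell)$. Then

$$\mathcal L\sum_x\omega_xy_x^2\le-\big[2D-\sigma^2(a+d+1)\big]\sum_x\omega_xe_x(y)+O(1/\ell)\sum_x\omega_xy_x^2 .$$

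If $\sigma^2(A_0+d+1)<2D$ and $\ell$ is large, this is a strict contraction. The proof of i) is complete.

## IV. Transitions of a single site

From now on the parameters are as in ii), so $s=1$ and $|h|\le0.01$. We start from $u\equiv1$ and freeze the exterior of $\Lambda$ at $1$. By convention $u\equiv1$ for $\tau<0$. Put

$$M=\log(1/\kappa),\qquad \rho=(\kappa+g)M^{20}.$$

Since $M$ is comparable to $L$, the assumptions give

$$\sqrt g+\kappa/\sqrt g=O(M^{-30}),\qquad \rho/\sqrt g=O(M^{-10}). \tag{4}$$

The symbol $o(1)$ refers to $\sigma\to0$. It is uniform in $a$, $H$, $\Lambda$, position and time.

### A. A variable that removes the forward neighbors

Fix $x\in\Lambda$. We call the sites $x+e_i$ its forward neighbors and the sites $x-e_i$ its backward neighbors. Define

$$q(u)=u-u^3,\qquad R(z)=z-\kappa^2z^3,\qquad \Gamma(z)=gz^2+\mu,$$

$$w=\frac{u_x}\kappa+\sum_iu_{x+e_i},\qquad B=\sum_iu_{x-e_i},\qquad Q=\sum_iq(u_{x+e_i}).$$

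Suppose that $|u_y|\le M$ for $|y-x|\le2$. Substituting $u_x=\kappa w+O(\kappa M)$ in Eq. (3) gives

$$\begin{aligned}dw={}&\big[R(w)+B+Q+h+O(\kappa M^2(|w|+1))\big]d\tau\\&+\sqrt g\,\big[w+O(\kappa M(|w|+1))\big]dW_x+\sqrt\mu\,d\tilde W_x+\cdots .\end{aligned}\tag{5}$$

The dots stand for a bounded number of other Brownian terms, with coefficients $O(\sqrt gM)$.

The following observation motivates the proof but is not part of it. When the neighbors sit at $\pm1$ we have $Q=0$, so the forward neighbors disappear from Eq. (5). The Arrhenius exponent for leaving the positive well is then

$$\int_0^{1/\kappa}\frac{2(R(z)+B+h)}{\Gamma(z)}\,dz\simeq I+\frac{\pi (B+h)}{\sqrt{g\mu}},\qquad I:=\int_0^{1/\kappa}\frac{2R(z)}{\Gamma(z)}\,dz .$$

A site should therefore flip much faster when all its backward neighbors oppose it than in any other situation.

We will need three elementary facts about these integrals:

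$$\frac cg\le I\le\frac{3M}g,\qquad \int_0^{1/\kappa}\frac{2\,dz}{\Gamma}=\frac{\pi+o(1)}{\sqrt{g\mu}},\qquad M\rho\int_0^{1/\kappa}\frac{z+1}{\Gamma}\,dz=\frac{o(1)}{\sqrt g}. \tag{6}$$

The lower bound on $I$ comes from the interval $[1/(6\kappa),1/(3\kappa)]$ alone. The rest follows from Eq. (4) and $\int_0^{1/\kappa}2z\,dz/\Gamma\le3M/g$.

We divide time into blocks $J_n=[nT,(n+1)T]$, where

$$T=\Big\lceil\exp\Big(I+\frac{\pi(-d+0.15)}{\sqrt{g\mu}}\Big)\Big\rceil .$$

A *cell* is a pair $(x,n)$ with $x\in\Lambda$ and $n\ge0$. It is *large* if $|u_y|\ge M$ for some $|y-x|\le2$ at some time in $J_{n-1}\cup J_n$.

### B. Large values and the region near zero

**Lemma 1.** *For any $m$ distinct pairs $(x_j,k_j)\in\Lambda\times\{0,1,2,\dots\}$,*
$$P\Big(\sup_{[k_j,k_j+1]}|u_{x_j}|\ge M\ \text{ for all }j\Big)\le e^{-cM^2m/g}.$$

*Proof.* Let $\tau_j$ be the first time in $[k_j,k_j+1]$ at which $|u_{x_j}|\ge M$, or $k_j+1$ if there is none. Let $\theta_j(\tau)$ equal $(\tau-k_j+1)^2$ on $[k_j-1,k_j]$, one on $[k_j,\tau_j)$, and zero otherwise. For a small constant $\alpha_*$ put

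$$\alpha_x=\alpha_*\sum_j\theta_je^{-|x-x_j|},\qquad \Phi=g^{-1}\sum_{x\in\Lambda}\alpha_xu_x^2 .$$

Then $\alpha_x\le C\alpha_*$, and $\alpha_y\le e\alpha_x$ for neighboring sites. Since $\kappa^2\le g\le1$, Eq. (3) gives

$$\mathcal Lu_x^2\le-2u_x^4+C\Big(1+\sum_{|y-x|\le1}u_y^2\Big),\qquad [\Phi]\le\frac Cg\sum_x\alpha_x^2\Big(1+\sum_{|y-x|\le1}u_y^4\Big). \tag{7}$$

While $\theta_j$ is increasing, $\dot\theta_ju^2\le\theta_ju^4+1$. So for small $\alpha_*$, between the jumps of $\Phi$,

$$\mathcal L\Phi+\tfrac12[\Phi]\le (C/g)\,\#\{j:|\tau-k_j|\le1\}.$$

All jumps of $\Phi$ are downward, and $\Phi(0)\le Cm/g$. The exponential supermartingale therefore gives $E\exp(\text{sum of the jump sizes})\le e^{Cm/g}$. On the event in question that sum is at least $\alpha_*M^2m/g$. Markov's inequality finishes the proof. ∎

**Lemma 2.** *Fix $0<\delta\le1/8$. There is an even function $U$, with $0\le U\le e^{M^5}$ on $[-M,M]$, that has the following properties.*

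*(a) If $||u|-1|>2\delta$, then $U(u)\ge\kappa^{-2}$. Otherwise $|U'(u)|\le CM^3U(u)$.*

*(b) As long as $|u|\le M$ at a site $y$ and at its neighbors,*
$$\mathcal LU(u_y)\le-\min\{MU(u_y),\kappa^{-2}\}+o(1).$$

*Proof.* Put $\lambda=\kappa M^2$ and $\Psi(u)=u^2-1-\log u^2$, so that $\Psi(u)\ge(|u|-1)^2$. Define

$$U(u)=\begin{cases}\exp\{M^3(\Psi(u)-\delta^2)\},&|u|\ge\lambda,\\ c_1-c_2\cosh(\theta u/\kappa),&|u|\le\lambda.\end{cases}$$

Here $\theta=C_1M$ with $C_1$ a large constant, and $c_1,c_2$ make $U$ continuously differentiable. We have $e^{M^4}\le U(\lambda)\le e^{2M^4}$ and $1\le\lambda|U'(\lambda)|/U(\lambda)\le2M^3$. These bounds give $U\le e^{M^5}$ and $c_2\ge e^{M^4-CM^3}\ge\kappa^{-2}$. Property (a) follows from the definition.

For a frozen site, (b) is immediate. Otherwise $u=u_y$ has drift $q(u)+O(\kappa M)$, and $\kappa^2\mu\le[u]\le C(gu^2+\kappa^2)$.

For $|u|\ge\lambda$ it follows that $\mathcal L\Psi=-2(1-u^2)^2+O(1/M)$ and $[\Psi]=O(M^{-4})$. Hence

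$$\mathcal LU=M^3U\,\big[-2(1-u^2)^2+O(1/M)\big].$$

If $\Psi\ge\delta^2/2$, this is at most $-MU$. If $\Psi<\delta^2/2$, then $M^3U=o(1)$, and (b) holds again.

For $|u|\le\lambda$, the outward drift of $u/\kappa$ is at least $-CM$. Thus

$$\mathcal LU\le c_2\,\theta\cosh(\theta u/\kappa)\,(CM-\theta\mu/2)\le-c_2$$

once $C_1$ is large enough. ∎

In the rest of this section we take $\delta=1/(200d)$.

### C. Rare events

We need probability bounds that can be multiplied over cells. Call an event *$p$-rare* for the cell $(x,n)$ if there is a continuous local martingale $N\ge0$ such that:

- $N(0)=p$, and $N(\infty)\ge1$ on the event;
- $N-p$ is a stochastic integral over $J_{n-1}\cup J_n$ against the $W_y,\tilde W_y$ with $|y-x|\le2$.

The values of $p$ add under finite unions. We say *rare* when $p=o(1)$.

Let $X$ be a function of the $u_y$ with $|y-x|\le1$, followed between two stopping times in $J_{n-1}\cup J_n$. Let $\mathcal M$ be its martingale part. There are two criteria.

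**(A)** Suppose that $X\ge0$ starts below $p'$ and that $\mathcal LX\le r$, with $r\ge0$. Then the event that $X$ reaches $c$ is $p$-rare, with $p=(p'+2rT)/c$. Indeed, $N=p+\mathcal M/c$ satisfies $N\ge X/c$.

**(B)** Suppose that $X$ stays in an interval of length $\ell$ and that $\mathcal LX\ge r>0$. Then the event that $X$ is followed for a time $T$ is $p$-rare, with $p=\ell/(rT)$. Indeed, $N=p-\mathcal M/(rT)$ is at least the elapsed time divided by $T$.

Below, we always stop when the cell becomes large or when the stated sign condition on the neighbors fails.

**Lemma 3.** *The following events, each intersected with the event that $(x,n)$ is not large, are rare.*

*1. $|u_x|<1/2$ throughout $J_{n-1}$.*

*2. All backward neighbors of $x$ except a prescribed one are positive throughout $J_{n-1}\cup J_n$. The value $u_x$ is at least $1/2$ at some time in $J_{n-1}$, and it vanishes at a later time in $J_{n-1}\cup J_n$.*

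*3. All backward neighbors of $x$ are positive throughout $J_{n-1}$, and $u_x<1/2$ throughout $J_{n-1}$.*

*Proof of 1.* Apply (B) to $-U(u_x)$. By Lemma 2 we may take $r=1$ and $\ell=e^{M^5}$, and $\ell=o(T)$.

*Proof of 2.* Put $U_0(u)=K(u^2-1)_+^4$. Choose the constant $K\ge1$ so that $|q(u)|\le\delta+u^2U_0(u)$ for $|u|\ge1$. With sums over the $2d$ neighbors of $x$, define

$$S=\sum_yU_0(u_y),\qquad Z=w-S .$$

Follow $Z$ from the first nonnegative time in $J_{n-1}$ at which $u_x\ge1/2$. At that time $Z\ge1/(3\kappa)$, because $S=O(M^8)$. When $u_x=0$ we have $Z\le2d$. It therefore suffices to show that reaching $Z=2d$ is rare.

On $[-1,1]$ we have $|q|<0.385$, and for $|u|\ge1$ we have $|u|-1\le|q(u)|$. At most one backward neighbor is negative. Since $d-1-0.385\,d\ge0.23$ for $d\ge2$,

$$B+Q+h\ge-d+0.21-\sum_yu_y^2U_0(u_y).$$

Next, $U_0'q=-8u^2U_0$, so $\mathcal LS=-8\sum_yu_y^2U_0(u_y)+O(\rho)$. For $2d\le Z\le1/\kappa$ we also have $R(w)\ge R(Z)-3S$. In this range Eq. (5) gives

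$$\mathcal LZ\ge R(Z)-d+0.21+4S-C\rho(Z+S),\qquad [Z]=\Gamma(Z)(1+O(\rho))+2gZS .$$

Define

$$G_1(z)=R(z)-d+0.2-M\rho z,\qquad p_1=2G_1/\Gamma .$$

Since $|G_1(z)|\le z$ in this range,

$$\tfrac12[Z]\,p_1(Z)\le G_1(Z)+2S+C\rho Z\le\mathcal LZ . \tag{8}$$

Put $P_1(z)=\int_{2d}^zp_1$ and

$$f_1(z)=\int_z^{1/\kappa}\min\{1,\kappa^{-1}-v\}\,e^{-P_1(v)}\,dv,$$

with $f_1=0$ for $z\ge1/\kappa$. By Eq. (8), the drift of $f_1(Z)$ is nonpositive except when $Z\in[1/\kappa-1,1/\kappa]$. There it is at most $\frac12[Z]e^{-P_1(Z)}$, with $[Z]\le\kappa^{-2}$. By Eq. (6),

$$\mathcal Lf_1(Z)\le r:=\exp\Big(-I-\frac{\pi(-d+0.2)+o(1)}{\sqrt{g\mu}}\Big).$$

Hence $rT=o(1)$.

We have $f_1(2d)\ge c$, because $p_1$ is bounded on $[2d,2d+1]$. For $v\ge1/(3\kappa)$, the argument for Eq. (6) gives $P_1(v)\ge c/g$. The initial value of $f_1(Z)$ is therefore at most $\kappa^{-1}e^{-c/g}=o(1)$. Criterion (A) applies.

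*Proof of 3.* Reverse the signs of $u$, $h$ and $\tilde W$. The backward neighbors are now negative, and we follow the process while $u_x>-1/2$. In particular $w\ge-3/(4\kappa)$. This time define

$$S=\sum_yU(u_y),\qquad Z=w+S,\qquad G_2(z)=R(z)-d+0.1+M\rho(z+1).$$

Let $p_2=2(G_2)_+/\Gamma$ for $z\ge0$, and $p_2=0$ for $z<0$. We claim that

$$\mathcal LZ\le\tfrac12[Z]\,p_2(Z)-0.04 . \tag{9}$$

Suppose first that some neighbor has $U(u_y)\ge4/\kappa$. By Lemma 2, $\mathcal LS\le-4M/\kappa+o(1)$. By Eq. (5), $\mathcal Lw\le2/\kappa$. So Eq. (9) holds.

Otherwise every neighbor satisfies $||u_y|-1|\le2\delta$, and hence $|q(u_y)|\le6\delta$. It follows that $B+Q+h\le-d+0.05$, and

$$\mathcal LZ\le R(w)-d+0.05-MS+C\rho(|w|+1)+o(1).$$

If $w\le0$ or $w\ge2/\kappa$, then $R(w)+C\rho|w|\le0$, and Eq. (9) follows.

It remains to treat $0<w<2/\kappa$. Then $Z\le C/\kappa$, so $R(w)\le R(Z)+CS$. Writing $Y=S+\rho(Z+1)$, we obtain

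$$\mathcal LZ\le G_2(Z)-0.04-(M-C)Y .$$

By Eq. (5) and Lemma 2(a), the coefficient of $dW_x$ in $dZ$ is $\sqrt g\,(Z+O(Y))$. The coefficient of $d\tilde W_x$ is $\sqrt\mu$. Thus $[Z]\ge\Gamma(Z)-CgZY$. Since $(G_2)_+(z)\le2z$,

$$\tfrac12[Z]\,p_2(Z)\ge(G_2)_+(Z)-CY .$$

This proves Eq. (9).

Now let $f_2'(z)=-\exp(-\int_0^zp_2)$ and $I_2=\int_0^\infty p_2$. By Eq. (9), $\mathcal Lf_2(Z)\ge0.04\,e^{-I_2}$.

To evaluate $I_2$, note that on $[0,1/\kappa]$ the function $G_2$ can be negative only within distance $2d$ of an endpoint. Taking its positive part therefore changes the integral by $O(1)$. For $z\ge1/\kappa$ we have $G_2(z)\le-(z-1/\kappa)+2M\rho/\kappa$, so this region contributes $O(M^2\rho^2/g)=o(1)$. Equation (6) then gives

$$I_2=I+\frac{\pi(-d+0.1)+o(1)}{\sqrt{g\mu}} .$$

Finally, $|f_2'|\le1$, and $Z$ stays in an interval of length at most $e^{M^6}$. Criterion (B) gives

$$p\le\frac{25\,e^{M^6+I_2}}{T}=\exp\Big(-\frac{0.05\pi-o(1)}{\sqrt{g\mu}}\Big)=o(1).\qquad ∎$$

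## V. The ordered phase

We use the following form of Toom's theorem ([8], Theorems 5 and 6; see also [16]). It is the one-sided version, which follows from the original by monotonicity.

**Toom's theorem.** *Let $\mathcal Z_0,\dots,\mathcal Z_d$ be finite nonempty subsets of the half-space $t<0$ of the space-time lattice $\mathbb Z^{d+1}$. Assume that no ray from the origin meets all their convex hulls. Let $\zeta$ be a random $\{0,1\}$-valued field that vanishes before some fixed time. Call $v$ a fault if $\zeta(v)=1$ although $\zeta$ vanishes on $v+\mathcal Z_j$ for some $j$.*

*Suppose that every finite set $\mathcal S$ consists entirely of faults with probability at most $p^{|\mathcal S|}$. Then $\sup_vP(\zeta(v)=1)$ is bounded by a function of $p$ and the sets $\mathcal Z_j$ that tends to zero as $p\to0$.*

Set $\zeta(x,n)=0$ if $u_x>0$ throughout $J_n$, and $\zeta(x,n)=1$ otherwise. Take

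$$\mathcal Z_0=\{(-e_k,0),(-e_k,-1):1\le k\le d\},$$

$$\mathcal Z_i=\{(0,-1)\}\cup\{(-e_k,0),(-e_k,-1):k\ne i\},\qquad 1\le i\le d.$$

As time coordinate we use $t=n+\sum_kx_k$. It is negative on all these sets. Since $\Lambda$ is finite, $\zeta$ vanishes before some fixed value of $t$.

The convex hull of $\mathcal Z_i$ lies in the plane $x_i=0$. A ray that meets all of these hulls for $i\ge1$ therefore lies on the axis $x=0$. It misses the hull of $\mathcal Z_0$, on which $\sum_kx_k=-1$. So the geometric condition holds.

Call a cell *bad* if it is large or if one of the events of Lemma 3 occurs. Every fault is a bad cell. To see this, let $(x,n)$ be a cell that is not bad.

- Suppose $\zeta$ vanishes on $(x,n)+\mathcal Z_0$. Since event 3 fails, $u_x$ reaches $1/2$ during $J_{n-1}$. Since event 2 fails, it then stays positive until the end of $J_n$.
- Suppose $\zeta$ vanishes on $(x,n)+\mathcal Z_i$. Then $u_x$ is positive on $J_{n-1}$, and it reaches $1/2$ there because event 1 fails. Since event 2 fails, it again stays positive.

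In both cases $\zeta(x,n)=0$.

We now bound the probability that many cells are bad. Consider $m$ distinct cells that are congruent modulo $5$ in each space coordinate and modulo $3$ in $n$.

Their martingales $N$ use disjoint Brownian motions or disjoint time intervals. The product of these martingales is thus a nonnegative local martingale. So the probability that an event of Lemma 3 occurs in each of the cells is at most $p_0^m$, with $p_0=o(1)$.

The probability that all $m$ cells are large is at most $(CTe^{-cM^2/g})^m$, by Lemma 1 and a union bound over sites and unit time intervals. Since $T\le e^{4M/g}$, this is also at most $p_0^m$, after enlarging $p_0=o(1)$.

Any finite set $\mathcal S$ of cells contains $m\ge|\mathcal S|/(3\cdot5^d)$ congruent ones. If they are all bad, at least half of them are bad for the same one of the two reasons. Therefore

$$P(\text{all cells of }\mathcal S\text{ are bad})\le(4\sqrt{p_0})^m\le p^{|\mathcal S|},\qquad p=o(1).$$

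Toom's theorem now gives

$$\sup_{\Lambda,x,\tau}P(u_x(\tau)\le0)=o(1). \tag{10}$$

It remains to find the magnetization. Apply Lemma 2 with an arbitrary fixed $\delta$, and integrate $\mathcal LU(u_x)$ over $J_n$, stopping if the cell becomes large. The expected time in $J_n$ during which $||u_x|-1|>2\delta$ is at most

$$e^{M^5}+o(T)+T\,P\big((x,n)\text{ is large}\big)=o(T). \tag{11}$$

Equation (7), applied at the site with the largest second moment, also gives $Eu_x^2\le C$ at all times.

Equations (10) and (11) bound the probabilities of the open sets $\{u_x<0\}$ and $\{||u_x|-1|>2\delta\}$. These bounds survive the limit $\Lambda\uparrow\mathbb Z^d$ and the passage to a limit point $\nu_+$ of time averages. This state is stationary and translation invariant. It satisfies $\nu_+(|u_x-1|>2\delta)=o(1)$ and $\langle u_x^2\rangle_{\nu_+}\le C$. Hence

$$|\langle u_x\rangle_{\nu_+}-1|\le2\delta+o(1).$$

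Choose $\delta<\varepsilon/2$. Reversing the signs of $u$ and $h$ gives $\nu_-$. This proves ii) and completes the proof of the theorem. ∎

We conclude that *the lattice equation (2) has a reentrant ordered phase in every dimension $d\ge2$.* Let $a_1$ be the infimum of the values of $a$ at which the stationary state at $H=0$ is not unique. Parts ii) and iii) give

$$\sigma^{-2}L^{-60}\le|a_1|\le(2+\varepsilon)D\sigma^{-2},$$

which determines the exponent of the low-temperature transition.

The result also shows a difference from equilibrium. A ferromagnetic Ising model has a single phase in any nonzero field, whereas $\nu_+$ and $\nu_-$ coexist on an interval of fields. The cause is the term $\nabla\cdot(\xi\nabla\psi)$, which appeared inessential in the simulations of [7].

The scope of the proof is limited in two ways. First, part ii) uses that term together with its forward-difference form, which lacks inversion symmetry. Reference [7] does not specify how the term was discretized. We have not proved order for an inversion-symmetric discretization, or for the equation without the term. Second, the theorem is asymptotic in $\sigma$ and leaves gaps between its three ranges of $a$. It shows that the ordered phase is bounded by disorder on both sides, but it does not determine the number or the order of the transitions inside the gaps.
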